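\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\hL}{\widehat{L}}
\newcommand{\proof}{\noindent{\em Proof\/}. }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\bf The Dimension of Odd Subspaces\\ without $K$-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the Savin--Sternin theorem on the
dimension functional of odd subspaces, together with the index formula in
such subspaces and the equality of this functional with the
$\eta$-invariant. The proof rests on one explicit deformation of symbols.
Neither $K$-theory nor the Atiyah--Singer theorem is used.
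\end{abstract}

{\bf 2020 AMS classification}: Primary 58J28, Secondary 58J20, 58J40

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Gilkey \cite{Gil85,Gil89} observed that the fractional part of the
$\eta$-invariant of an odd-order operator on an even-dimensional manifold
$M$ does not change under deformations, and he conjectured that it is
always a dyadic rational. Savin and Sternin \cite{SaSt} proved the
conjecture by constructing a dimension functional
\[
d:\widehat{\rm Odd}(M)\longrightarrow{\bf Z}\left[\tfrac12\right]
\]
on the subspaces defined by odd pseudodifferential projections. Their main
result says that $d$ exists and is determined by three natural properties,
that it is the correction term in the index formula for operators in
subspaces, and that it equals the $\eta$-invariant on spectral subspaces.
These assertions are Theorems 2, 3 and 4 of \cite{SaSt}. We prove them
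in the same generality as Theorems \ref{thd}, \ref{thind} and \ref{theta}
below.

The difficulty lies in two facts about the antipodal map $\alpha$ of the
cosphere bundle. First, $\alpha$ preserves the index of elliptic symbols.
Second, an odd bundle $L$ satisfies $2^NL\cong2^N\alpha^*L$ for some $N$.
In \cite{SaSt} the first fact comes from the cohomological Atiyah--Singer
formula. The second comes from the $K$-theory of real projective spaces,
the Mayer--Vietoris principle and the stabilization theorem for vector
bundles. The functional is then extracted from a localized sequence of
Grothendieck groups, with the help of the homotopy classification of
projections. The later papers \cite{SaScSt,SaSt2} take the functional from
\cite{SaSt} and compute its fractional part, again by $K$-theory.

Here both facts follow from a single matrix identity. For every symbol $a$
we write down a deformation of the direct sum of $2^r$ copies of $a$ to a
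symbol $b$ such that
\[
c(x)\,b(x,\xi)\,c(x)=b(x,-\xi),
\]
where $c(x)$ is a unitary involution independent of $\xi$. The functional
$d$ is then defined by a formula, with no classification of subspaces. The
same identity deforms a multiple of any odd-order self-adjoint elliptic
differential operator to an operator with symmetric spectrum, for which the
equality $d=\eta$ is immediate.

The closest earlier argument is the Mayer--Vietoris proof in \cite{SaScSt}
that $\alpha$ acts on $K^*(T^*M)$ as $(-1)^{\dim M}$ modulo $2$-torsion.
We start from the same observation: in even dimensions, $\alpha$ is
homotopic to the identity over a chart. We combine the local homotopies by
Clifford matrices, a device familiar from the product construction of
Atiyah, Bott and Shapiro \cite{ABS}. The even extension of a symbol and the
expression of $d$ as an index are taken from \cite{SaSt}, and the rigidity
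of $\eta$ is due to Gilkey. What is new, as far as we know, is the identity
above and the direct derivation of the theorems from it.

The paper is arranged as follows. Section 1 fixes the notation, and Section
2 contains the deformation. In Section 3 we construct $d$ and obtain the
index formula. Section 4 deals with the $\eta$-invariant and completes the
proof of the main result. Section 5 recovers the stable classification of
odd subspaces \cite[Theorem 1]{SaSt}, which is now a consequence. Routine
facts about Fredholm operators in subspaces are checked in the appendix. We
do not reprove the application to boundary value problems
\cite[Theorem 5]{SaSt}. The properties of $d$ and the isomorphism
$2^NL\cong2^N\alpha^*L$ used there are supplied below.

\section{Odd subspaces and their symbols}

Throughout, $M$ is a closed Riemannian manifold of even dimension $n\ge2$,
not necessarily orientable. Vector bundles on $M$ are complex and
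Hermitian, and operators are classical pseudodifferential operators. An
operator is called invertible if it is elliptic and has a
pseudodifferential inverse. For a bundle, symbol, operator or subspace $X$,
we write $qX$ for the direct sum of $q$ copies of $X$.

Let $\pi:S^*M\to M$ be the cosphere bundle, and let
$\alpha(x,\xi)=(x,-\xi)$. A {\em symbol\/} is a smooth homomorphism
$a:\pi^*E\to\pi^*F$. It is {\em even\/} if $\alpha^*a=a$, and an operator
is even if its principal symbol is. For invertible $a$, we denote by
$\ind a$ the Fredholm index of an operator with principal symbol $a$. It is
a homotopy invariant of $a$.

A {\em subspace\/} $\hL\subset C^\infty(M,E)$ always means the range of a
projection $P$ of order zero. Its {\em symbol\/} is the bundle
$L=\im\sigma(P)\subset\pi^*E$.

\begin{definition}
{\em A subbundle $L\subset\pi^*E$ is} odd {\em if
$L\oplus\alpha^*L=\pi^*E$, and a subspace is} odd {\em if its symbol is.
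The odd subspaces form the semigroup $\widehat{\rm Odd}(M)$ under direct
sums. A projection with principal symbol $p$ is} odd {\em if
$p+\alpha^*p=1$.}
\end{definition}

The range of an odd projection is odd. Conversely, let $\hL=\im P_0$ be
odd, and let the principal symbol of $B$ be the projection $p$ onto $L$
along $\alpha^*L$. Then $P=P_0+P_0B(1-P_0)$ is a projection onto $\hL$ with
symbol $p$, and so it is odd. The kernel of any odd projection onto $\hL$
is called an {\em odd complement\/} of $\hL$ and is denoted by $\hL^\perp$.
Its symbol is $\alpha^*L$.

Given two subspaces and an isomorphism $\sigma:L_1\to L_2$ of their
symbols, there are operators $D:\hL_1\to\hL_2$ with symbol $\sigma$. They
are Fredholm and have the same index $\ind(\sigma,\hL_1,\hL_2)$. This
index is additive under compositions and direct sums. If it vanishes, $D$
can be chosen invertible and of order zero (see Appendix). For $L_1=L_2$,
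the number
\[
\ind(\hL_1,\hL_2)=\ind(1,\hL_1,\hL_2)
\]
is the {\em relative index}. It equals $\dim\hL_1/\hL_2$ when
$\hL_2\subset\hL_1$.

If $L_1$ and $L_2$ are odd, then $\sigma$ has a unique even extension
\[
\widetilde\sigma=\sigma\oplus\alpha^*\sigma:\quad
\pi^*E_1=L_1\oplus\alpha^*L_1\longrightarrow
L_2\oplus\alpha^*L_2=\pi^*E_2 .
\]
Extension respects compositions and direct sums, and additivity of the
index gives
\begin{equation}\label{split}
\ind\widetilde\sigma=\ind(\sigma,\hL_1,\hL_2)
+\ind(\alpha^*\sigma,\hL_1^\perp,\hL_2^\perp).
\end{equation}

\section{Rotation of symbols. The antipodal symmetry}

Cover $M$ by open sets $V_1,\dots,V_r$ such that $T^*M$ has an orthogonal
complex structure $J_i$ over $V_i$. Coordinate neighborhoods will do, since
$n$ is even. Choose real functions $\varphi_i,\rho_i\in C_0^\infty(V_i)$
such that $\sum\varphi_i^2=1$ and $\rho_i=1$ on the support of $\varphi_i$.
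The maps
\[
h_i^t=\exp(\pi t\rho_iJ_i),\qquad 0\le t\le1,
\]
extended by the identity outside $V_i$, are orthogonal automorphisms of
$T^*M$. We have $h_i^0=1$ everywhere and $h_i^1=-1$ wherever
$\varphi_i\ne0$.

For a subset $I\subset\{1,\dots,r\}$, let $h_I^t$ be the product of the
$h_i^t$, $i\in I$, in increasing order of $i$, with $h^t_\emptyset=1$.
Write $I\triangle i$ for the set obtained from $I$ by inserting or deleting
$i$. Since $-1$ commutes with all linear maps,
\begin{equation}\label{flip}
h^1_{I\triangle i}=-h^1_I\qquad\text{wherever }\varphi_i\neq0 .
\end{equation}

Put $q=2^r$, and label the standard basis $e_I$ of ${\bf C}^q$ by these
subsets. The Clifford matrices
\[
\gamma_ie_I=(-1)^{\#\{j\in I\,:\,j<i\}}\,e_{I\triangle i}
\]
are Hermitian, anticommute, and have square $1$. Hence
\[
c(x)=\sum_{i=1}^r\varphi_i(x)\gamma_i\qquad\text{satisfies}\qquad
c^*=c,\quad c^2=1 .
\]
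We let $c$ act on every bundle $qE=E\otimes{\bf C}^q$ through the second
factor.

For a symbol $a:\pi^*E\to\pi^*F$, define the block diagonal symbol
\[
(R_ta)(x,\xi)=\bigoplus_I a(x,h_I^t\xi):\quad
E_x\otimes{\bf C}^q\longrightarrow F_x\otimes{\bf C}^q .
\]
The operation $R_t$ preserves sums, products, adjoints and identities. It
commutes with $\alpha^*$, because the maps $h_I^t$ are linear.

\begin{lemma}\label{key}
For every symbol $a$,
\[
R_0a=qa,\qquad c\,(R_1a)\,c=\alpha^*R_1a .
\]
\end{lemma}

\proof The first equality is clear. For the second, let
$\varphi_i(x)\ne0$ and $v\in E_x$. With the same sign in both lines, we
have
\begin{align*}
\gamma_i\,(R_1a)(x,\xi)\,(v\otimes e_I)
 &=\pm\,a(x,h^1_I\xi)v\otimes e_{I\triangle i},\\
(R_1a)(x,-\xi)\,\gamma_i\,(v\otimes e_I)
 &=\pm\,a(x,-h^1_{I\triangle i}\xi)v\otimes e_{I\triangle i}.
\end{align*}
The right-hand sides agree by (\ref{flip}). Multiplying by $\varphi_i(x)$
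and summing over $i$, we get $c\,R_1a=(\alpha^*R_1a)\,c$. \qed

\begin{example}
{\em If $M$ is almost complex, one can take $r=1$ and
$\varphi_1=\rho_1=1$. Then $R_1a=a\oplus\alpha^*a$, and $c$ interchanges
the two summands.}
\end{example}

\begin{corollary}\label{corind}
Every invertible symbol $a$ satisfies $\ind\alpha^*a=\ind a$.
\end{corollary}

\proof By Lemma \ref{key} and the homotopy invariance of the index,
\[
q\ind a=\ind R_1a=\ind\bigl(c\,(R_1a)\,c\bigr)=\ind R_1(\alpha^*a)
=q\ind\alpha^*a .
\]
\qed

\begin{corollary}\label{coru}
For every odd bundle $L\subset\pi^*E$ there is an invertible even symbol
$u$ in $qE$ such that $\ind u=0$ and $u(qL)=q\alpha^*L$.
\end{corollary}

\proof Let $p$ be the projection onto $L$ along $\alpha^*L$. The symbols
$p_t=R_tp$ form a path of odd projections. Hence there is an isomorphism
$v$ from $\im p_0=qL$ to $\im p_1$, and its even extension satisfies
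$\widetilde vp_0\widetilde v^{-1}=p_1$. By Lemma \ref{key}, $cp_1c=1-p_1$.
Therefore the even symbol $u=\widetilde v^{-1}c\,\widetilde v$ conjugates
$p_0$ to $1-p_0$, and $\ind u=\ind c=0$. \qed

\section{The dimension functional. The index formula}

Let $\hL_1$ and $\hL_2$ be odd subspaces whose symbols are isomorphic as
bundles over $S^*M$. Choose an isomorphism $\sigma:L_1\to L_2$ and set
\begin{equation}\label{delta}
\delta(\hL_1,\hL_2)=\ind(\sigma,\hL_1,\hL_2)-\tfrac12\ind\widetilde\sigma .
\end{equation}

\begin{lemma}\label{lemdelta}
The number {\em(\ref{delta})} is independent of $\sigma$. It is additive
under direct sums, and for any choice of odd complements
\[
\delta(\hL_1,\hL_2)+\delta(\hL_2,\hL_3)=\delta(\hL_1,\hL_3),\qquad
\delta(\hL_1^\perp,\hL_2^\perp)=-\delta(\hL_1,\hL_2).
\]
\end{lemma}

\proof Both terms in (\ref{delta}) are additive under compositions and
direct sums. For independence of $\sigma$, it thus suffices to show that
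(\ref{delta}) vanishes when $\hL_2=\hL_1$. In this case put
$b=\sigma\oplus1$ on $L_1\oplus\alpha^*L_1$. Then
$\ind b=\ind(\sigma,\hL_1,\hL_1)$ and $\widetilde\sigma=b\cdot\alpha^*b$.
Corollary \ref{corind} gives $\ind\widetilde\sigma=2\ind b$, as required.

Additivity and the first relation now follow. The second relation is
(\ref{split}), because $\sigma$ and $\alpha^*\sigma$ have the same even
extension. \qed

\begin{theorem}\label{thd}
There exists exactly one additive functional
$d:\widehat{\rm Odd}(M)\to{\bf Z}[\frac12]$ such that
\begin{enumerate}
\item[{\em1)}] $d(U\hL)=d(\hL)$ for every invertible even operator $U$;
\item[{\em2)}] $d(\hL_1)-d(\hL_2)=\ind(\hL_1,\hL_2)$ whenever $L_1=L_2$;
\item[{\em3)}] $d(\hL)+d(\hL^\perp)=0$.
\end{enumerate}
Its values lie in $2^{-r-1}{\bf Z}$.
\end{theorem}

\proof With $u$ as in Corollary \ref{coru}, define
\begin{equation}\label{defd}
d(\hL)=\frac1{2q}\,\delta(q\hL,q\hL^\perp)
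=\frac1{2q}\ind(u,q\hL,q\hL^\perp).
\end{equation}
The two expressions agree, since $u$ is the even extension of its
restriction to $qL$ and $\ind u=0$. If $L_1\cong L_2$, then Lemma
\ref{lemdelta} gives
\[
\delta(q\hL_1,q\hL_1^\perp)-\delta(q\hL_2,q\hL_2^\perp)
=\delta(q\hL_1,q\hL_2)-\delta(q\hL_1^\perp,q\hL_2^\perp)
=2q\,\delta(\hL_1,\hL_2).
\]
Taking $\hL_1=\hL_2$ with two different complements, we see that
(\ref{defd}) depends only on $\hL$. In general we obtain
\begin{equation}\label{main}
d(\hL_1)-d(\hL_2)=\delta(\hL_1,\hL_2).
\end{equation}

Additivity of $d$ follows from that of $\delta$. Property 1) is
(\ref{main}) for $\sigma=\sigma(U)|_L$, when both terms in (\ref{delta})
vanish. Property 2) is (\ref{main}) for $\sigma=1$. Property 3) holds
because $\hL$ is an odd complement of $\hL^\perp$ and $\delta$ is
antisymmetric.

To prove uniqueness, choose an invertible operator $U$ with symbol $u$.
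This is possible since $\ind u=0$. Any additive functional $d'$ with
properties 1)--3) satisfies
\[
2q\,d'(\hL)=d'\bigl(U(q\hL)\bigr)-d'(q\hL^\perp)
=\ind\bigl(U(q\hL),q\hL^\perp\bigr)=\ind(u,q\hL,q\hL^\perp),
\]
so that $d'=d$. \qed

\begin{theorem}\label{thind}
Let $D:\hL_1\to\hL_2$ be an elliptic operator in odd subspaces, with symbol
$\sigma:L_1\to L_2$. Let $\widetilde D:C^\infty(M,E_1)\to C^\infty(M,E_2)$
have principal symbol $\sigma\oplus\alpha^*\sigma$. Then
\[
\ind(D,\hL_1,\hL_2)=\tfrac12\ind\widetilde D+d(\hL_1)-d(\hL_2).
\]
\end{theorem}

\proof Substitute (\ref{delta}) into (\ref{main}). \qed

\begin{remark}\label{remhom}
{\em If $P_t$ is a family of odd projections that is continuous in the
$L^2$ operator norm, then $d(\im P_t)$ is constant. Indeed, the even
operator $U=P_tP_s+(1-P_t)(1-P_s)$ satisfies $UP_s=P_tU$. For $t$ near $s$
it is close to $1$ and hence invertible, so property 1) applies.}
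\end{remark}

\begin{remark}
{\em In property 3) one may equally well use the orthogonal complement.
For an odd projection $P$ onto $\hL$, the operator
$U=P^*P+(1-P^*)(1-P)$ is even, and $U\ge\frac12$. Since $UP=P^*U$, it takes
$\ker P$ onto the orthogonal complement $\ker P^*$ of $\hL$.}
\end{remark}

\section{The dimension functional and the $\eta$-invariant}

An operator of positive integer order $m$ is {\em admissible\/}
\cite{Gil89} if the homogeneous terms of its complete symbol satisfy
\[
a_k(x,-\xi)=(-1)^ka_k(x,\xi),\qquad k=m,m-1,\dots
\]
The rules of symbol calculus show that this condition is independent of
coordinates and is preserved by sums, products and adjoints. Differential
operators satisfy it.

Let ${\cal A}$ be the class of admissible self-adjoint elliptic operators
of a fixed odd order $m$. For $A\in{\cal A}$, the $\eta$-invariant is
defined by analytic continuation:
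\[
\eta(A)=\tfrac12\bigl(\eta_A(0)+\dim\ker A\bigr),\qquad
\eta_A(z)=\sum_{\lambda\neq0}{\rm sgn}\,\lambda\;|\lambda|^{-z},
\]
where $\lambda$ runs over the eigenvalues of $A$ with multiplicities. Let
$\hL_+(A)$ and $\hL_-(A)$ be the nonnegative and the negative spectral
subspaces. The spectral projection onto $\hL_+(A)$ is pseudodifferential,
with symbol $\frac12(1+a|a|^{-1})$, where $a=\sigma(A)$ \cite{See}. Since
$\alpha^*a=-a$, this projection is odd. Thus $\hL_+(A)$ is odd, and
$\hL_-(A)$ is an odd complement of it.

\begin{lemma}\label{lemf}
The difference $f(A)=\eta(A)-d(\hL_+(A))$ is constant along every smooth
path $A_t$ in ${\cal A}$.
\end{lemma}

\proof Fix $s$, and choose $0<\varepsilon<1$ such that $\pm\varepsilon$ are
not eigenvalues of $A_s$. For $t$ near $s$, the spectral projections
$\Pi_t$ of $A_t$ for the interval $(-\varepsilon,\varepsilon)$ form a
smooth family of smoothing operators of finite rank, and $A_t+\Pi_t$ is
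invertible. Replacing $A_t$ by $A_t+\Pi_t$ increases both $\eta$ and $d$ by
the number of eigenvalues in $(-\varepsilon,0)$. We may therefore assume
that $A_t$ is invertible. Then $d(\hL_+(A_t))$ is constant by Remark
\ref{remhom}.

The constancy of $\eta(A_t)$ is Gilkey's observation, and we recall its
proof. If $B$ has order zero, then $\Tr(B|A_t|^{-z})$ has at most a simple
pole at $z=0$. The residue is a constant multiple of the integral over
$S^*M$ of ${\rm tr}\,b_{-n}$, where $b_{-n}$ is the term of degree $-n$ in
the symbol of $B$ \cite{Wod}. Moreover \cite[\S2]{APS},
\[
\eta_{A_t}(z)=\Tr\bigl(A_t|A_t|^{-1}\,|A_t|^{-z}\bigr),\qquad
\frac{\partial}{\partial t}\eta_{A_t}(z)
=-z\Tr\bigl(\dot A_t|A_t|^{-1}\,|A_t|^{-z}\bigr).
\]
The terms of degree $m-j$ in the symbols of $A_t$ and $\dot A_t$ have
parity $(-1)^{j+1}$ in $\xi$. By Seeley's construction of complex powers
\cite{See}, the term of degree $-m-j$ in the symbol of
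$|A_t|^{-1}=(A_t^2)^{-1/2}$ has parity $(-1)^j$. So for $B=A_t|A_t|^{-1}$
and for $B=\dot A_t|A_t|^{-1}$, the term $b_{-n}$ has parity
$(-1)^{n+1}=-1$, and its integral vanishes. Both traces are thus regular at
$z=0$, and $\partial_t\eta_{A_t}(0)=0$. \qed

\begin{theorem}\label{theta}
If $A$ is an admissible self-adjoint elliptic operator of odd order on $M$,
then
\[
\eta(A)=d(\hL_+(A)).
\]
In particular, $\eta(A)$ is a dyadic rational.
\end{theorem}

\proof Let $a=\sigma(A)$. The symbols $R_ta$ are Hermitian and invertible,
and $\alpha^*R_ta=-R_ta$. Extend them to be homogeneous of degree $m$,
quantize them with a fixed atlas and partition of unity, and take
self-adjoint parts. This gives a smooth path $B_t$ in ${\cal A}$ with
principal symbols $R_ta$.

By Lemma \ref{key}, $c\,(R_1a)\,c=-R_1a$. Hence the operator
\[
A'=\tfrac12(B_1-cB_1c)\in{\cal A}
\]
has the same principal symbol as $B_1$, and it anticommutes with $c$. Join
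$qA$ to $B_0$ and $B_1$ to $A'$ by straight segments, along which the
principal symbol is constant. Lemma \ref{lemf} gives $q\,f(A)=f(A')$.

The spectrum of $A'$ is symmetric, so $\eta(A')=\frac12\dim\ker A'$.
Moreover, $c$ is an invertible even operator that takes $\hL_+(A')$ onto
$\hL_-(A')\oplus\ker A'$. By properties 1)--3),
\[
d(\hL_+(A'))=d(\hL_-(A'))+\dim\ker A'=-d(\hL_+(A'))+\dim\ker A'.
\]
Thus $f(A')=0$, and therefore $f(A)=0$. \qed

\begin{remark}
{\em One can always take $r=n+1$. Triangulate $M$, and let $V_{k+1}$ be the
union of the open stars, in the barycentric subdivision, of the barycenters
of the $k$-simplices. These stars are disjoint and contractible. Hence
$2^{n+2}d$ and $2^{n+2}\eta$ are integers. We do not claim that this bound
is sharp. The finer results of \cite{SaScSt,SaSt2}, such as the
integrality of $2d$ on orientable manifolds, are not recovered here.}
\end{remark}

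\section{Stable classification of odd subspaces}

The results above do not depend on this section. Call two odd subspaces
{\em equivalent\/} if an invertible even operator takes one onto the other.
Call two bundles on $M$ equivalent if there is an invertible even symbol of
index zero between them. Let $G$ and $H$ be the Grothendieck groups of the
respective semigroups of equivalence classes.

\begin{lemma}\label{lemeq}
Let $\sigma:L_1\to L_2$ be an isomorphism of the symbols of odd subspaces
with $\ind\widetilde\sigma=0$. Then $[\hL_1]-[\hL_2]\in G$ depends only on
the integer $k=\ind(\sigma,\hL_1,\hL_2)$.
\end{lemma}

\proof If $k=0$, then all three indices in (\ref{split}) vanish. So there
are invertible operators $\hL_1\to\hL_2$ and $\hL_1^\perp\to\hL_2^\perp$
with symbols $\sigma$ and $\alpha^*\sigma$. Their sum is an equivalence
between $\hL_1$ and $\hL_2$. In general, let $(\tau,\hL_3,\hL_4)$ be a
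second such triple with the same $k$. The case just treated, applied to
$\sigma\oplus\tau^{-1}$, gives $[\hL_1]+[\hL_4]=[\hL_2]+[\hL_3]$. \qed

Denote this element by $i(k)$. For $k\ge0$ it is represented by any pair
$\hL_2\subset\hL_1$ of codimension $k$. We obtain homomorphisms
\[
{\bf Z}\stackrel{i}{\longrightarrow}G\stackrel{j}{\longrightarrow}H,
\qquad j[\hL]=[E]\quad\text{for }\hL\subset C^\infty(M,E),
\]
and $ji=0$.

\begin{theorem}
The map $i$ is injective, and ${\rm coker}\,j$ and $\ker j/\im i$ are
$2$-primary groups.
\end{theorem}

\proof The functional $d$ descends to $G$ and $d(i(k))=k$, so $i$ is
injective. For the rest we use two constructions from \cite{SaSt}.

Let the vector fields $X_1,\dots,X_N$ span $TM$, and take Clifford matrices
$\gamma_1,\dots,\gamma_N$ of size $2^N$. The symbol
$1_E\otimes\sum\xi(X_k)\gamma_k$ is Hermitian, invertible and linear in
$\xi$. A self-adjoint differential operator with this symbol has an odd
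nonnegative spectral subspace in $C^\infty(M,2^NE)$. Hence
$2^NH\subset\im j$.

Now let $g=[\hL_1]-[\hL_2]\in\ker j$. Then $E_1\oplus F$ is equivalent to
$E_2\oplus F$ for some $F$. Add the same odd subspace of
$C^\infty(M,2^NF)$ to $\hL_1$ and $\hL_2$. We may then assume that there is
an invertible even operator $U:C^\infty(M,E_1)\to C^\infty(M,E_2)$. For an
odd projection $P_k$ onto $\hL_k$, the involution
\[
W_k=\begin{pmatrix}P_k&1-P_k\\1-P_k&P_k\end{pmatrix}
\]
takes $\hL_k\oplus\hL_k^\perp$ onto $C^\infty(M,E_k)\oplus0$. Its symbol
$w_k$ satisfies $\alpha^*w_k=\theta w_k=w_k\theta$, where $\theta$
interchanges the two summands. Therefore $W_2(U\oplus U)W_1$ is even, and
$[\hL_1]+[\hL_1^\perp]=[\hL_2]+[\hL_2^\perp]$. It follows that
\[
2q\,g=\bigl([q\hL_1]-[q\hL_1^\perp]\bigr)
-\bigl([q\hL_2]-[q\hL_2^\perp]\bigr).
\]
Both differences on the right lie in $\im i$ by Corollary \ref{coru} and
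Lemma \ref{lemeq}. \qed

\appendix
\section{Appendix}

We check the standard facts about operators in subspaces quoted in
Section 1 (cf.\ \cite{ScStSh}). They involve no parity conditions.

Let $\hL_k=\im P_k$, and let $\sigma:L_1\to L_2$ be an isomorphism. Take
operators $B$ and $B'$ of order zero whose symbols extend $\sigma$ and
$\sigma^{-1}$. Then $D=P_2B:\hL_1\to\hL_2$ and $P_1B':\hL_2\to\hL_1$ are
mutually inverse modulo operators of order $-1$. An asymptotic Neumann
series turns $P_1B'$ into a parametrix modulo smoothing operators. Hence
$D$ is Fredholm, with the same index on smooth sections and on all Sobolev
closures. Two operators with symbol $\sigma$ differ by a compact operator
on these closures, so their indices agree. Additivity under compositions
and direct sums is a general property of the Fredholm index.

If the index is zero, add to $D$ a smoothing operator of finite rank that
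maps the kernel onto a complement of the range. The result is bijective,
and its inverse differs from the parametrix by a smoothing operator.

Finally, an operator of order $m$ is reduced to order zero by composing it
with $Q\Lambda^{-m}:\hL_2\to\hL_2$. Here $\Lambda$ is a positive operator
with principal symbol $|\xi|$, and $Q=P_2(1+P_2-P_2^*)^{-1}$ is the
orthogonal projection onto $\hL_2$. This factor is elliptic and positive
on $\hL_2$, and its symbol on $S^*M$ is the identity of $L_2$. So it
changes neither the index nor the symbol.

\begin{thebibliography}{99}

\bibitem{ABS} M.~F. Atiyah, R. Bott, and A. Shapiro.
Clifford modules. {\em Topology} {\bf 3}, suppl.~1 (1964), 3--38.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
Spectral asymmetry and Riemannian geometry III.
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 79} (1976), 71--99.

\bibitem{Gil85} P.~B. Gilkey.
The eta invariant for even dimensional ${\rm Pin}_c$ manifolds.
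{\em Adv. Math.} {\bf 58} (1985), 243--284.

\bibitem{Gil89} P.~B. Gilkey.
The eta invariant of even order operators.
{\em Lecture Notes in Math.} {\bf 1410} (1989), 202--211.

\bibitem{SaScSt} A.~Yu. Savin, B.-W. Schulze, and B.~Yu. Sternin.
Elliptic operators in subspaces and the eta invariant.
arXiv:math/9907047.

\bibitem{SaSt} A.~Yu. Savin and B.~Yu. Sternin.
Elliptic operators in odd subspaces. arXiv:math/9907039.

\bibitem{SaSt2} A.~Yu. Savin and B.~Yu. Sternin.
The eta-invariant and Pontryagin duality in $K$-theory.
arXiv:math/0006046.

\bibitem{ScStSh} B.-W. Schulze, B.~Yu. Sternin, and V.~E. Shatalov.
On general boundary value problems for elliptic equations.
{\em Sb. Math.} {\bf 189} (1998), 1573--1586.

\bibitem{See} R.~T. Seeley.
Complex powers of an elliptic operator.
{\em Proc. Sympos. Pure Math.} {\bf 10} (1967), 288--307.

\bibitem{Wod} M. Wodzicki.
Noncommutative residue. Chapter I. Fundamentals.
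{\em Lecture Notes in Math.} {\bf 1289} (1987), 320--399.

\end{thebibliography}

\end{document}
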